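\documentclass{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\symd}{\mathbin{\triangle}}

\title{Low-Degree Hardness of Maximum Independent Set\\ by Swapping One Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wein proved that low-degree polynomials cannot find independent sets of size $(1+\eps)(\log d/d)n$ in the random graph $G(n,d/n)$ when $d$ is large. We give a short, self-contained proof that uses no interpolation path. We view the input as a random induced subgraph of a slightly larger random graph, and compare the outputs before and after one vertex is swapped for another. The proof consists of one union bound, one symmetry of the swap, and Parseval's identity. It also gives a stronger statement, ruling out degree linear in $n$ and constant failure probability. We include a short proof of Wein's matching achievability theorem, with exponentially small failure probability.
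\end{abstract}

\section{Introduction}

Let $G(n,d/n)$ be the random graph on $[n]$ in which each pair is an edge independently with probability $d/n$, and put $\Phi=(\log d/d)n$. When $d$ is a large constant and $n\to\infty$, the independence number is about $2\Phi$~\cite{Fri90}, while the greedy algorithm stops at about $\Phi$~\cite{Kar76}. No efficient algorithm is known to reach $(1+\eps)\Phi$, and several results suggest a real barrier. Coja-Oghlan and Efthymiou~\cite{CE15} showed that independent sets form separated clusters above $\Phi$. Gamarnik and Sudan~\cite{GS17} introduced the overlap gap method to bound the performance of local algorithms, and Rahman and Vir\'ag~\cite{RV17} showed that the threshold for that class is exactly $\Phi$. Gamarnik, Jagannath, and Wein~\cite{GJW20} brought the method to low-degree polynomials, and Wein~\cite{Wei21} showed that their threshold is $\Phi$ too.

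Wein's impossibility proof follows the algorithm along a long path of correlated graphs. Huang and Sellke~\cite{HS25} strengthened the conclusion, showing that degree $o(n)$ succeeds with probability $o(1)$. They also use a path, together with a correlation inequality for reversible Markov chains. Paths likewise underlie the adaptations to $k$-SAT~\cite{BH21}, bipartite graphs~\cite{PW24}, hypergraphs~\cite{DW24} and, most recently, induced matchings~\cite{DKMMW26}. Here we show that it is enough to run the algorithm on two graphs that differ at a single vertex.

\subsection{Main Results}

We use the model of~\cite{GJW20,Wei21} without change. A graph on $[n]$ is identified with its vector of edge indicators $Y\in\{0,1\}^m$, where $m=\binom n2$. A \emph{random degree-$D$ polynomial} is a map $f(Y,\omega)\in\RR^n$ whose coordinates, for each value of the seed $\omega$, are real polynomials in $Y$ of degree at most $D$. The seed is independent of $Y$.

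\begin{definition}\label{def:V}
Given $Y$ and $\omega$, let $A=\{j: f_j(Y,\omega)\ge 1\}$, and let $\tilde A$ consist of the vertices of $A$ with no neighbor in $A$. A vertex $j$ is an \emph{error} if $j\in A\setminus\tilde A$ or $1/2<f_j(Y,\omega)<1$. The \emph{output} $V_f^\eta(Y,\omega)$ is the independent set $\tilde A$ if there are at most $\eta n$ errors, and is empty otherwise.
\end{definition}

\begin{definition}
We say that $f$ \emph{$(k,\delta,\gamma,\eta)$-optimizes} the independent set problem in $G(n,d/n)$ if, for $Y\sim G(n,d/n)$,
\[
\EE\|f(Y,\omega)\|^2\le\gamma k
\qquad\text{and}\qquad
\Pr\big[\,|V_f^\eta(Y,\omega)|\ge k\,\big]\ge 1-\delta .
\]
\end{definition}

\noindent The two theorems below are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.

\begin{theorem}[Impossibility]\label{thm:lower}
Let $\eps>0$, and let $d\ge d^*(\eps)$. There are positive constants $n^*,\eta,C_1$, depending only on $\eps$ and $d$, with the following property. If $n\ge n^*$, $\gamma\ge1$,
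\[
1\le D\le \frac{C_1n}{\gamma},\qquad 0\le\delta\le\frac{\log d}{4d},
\]
and $k=(1+\eps)\Phi$, then no random degree-$D$ polynomial $(k,\delta,\gamma,\eta)$-optimizes the independent set problem in $G(n,d/n)$.
\end{theorem}

\begin{theorem}[Achievability]\label{thm:upper}
Let $0<\eps<1$, $d\ge d^*(\eps)$ and $\eta>0$. There are positive constants $n^*,D,C$ and $\gamma\ge1$, depending only on $\eps,d,\eta$, with the following property. If $n\ge n^*$, $k=(1-\eps)\Phi$ and $\delta=\exp(-Cn)$, then some deterministic degree-$D$ polynomial $(k,\delta,\gamma,\eta)$-optimizes the independent set problem in $G(n,d/n)$.
\end{theorem}

\begin{remark}
The impossibility theorem of~\cite{Wei21} has the same conclusion as Theorem~\ref{thm:lower} under the hypotheses $1\le D\le C_1n/(\gamma\log n)$ and $\delta\le\exp(-C_2\gamma D\log n)$. With $C_2=1$ these imply ours as soon as $n\ge\max\{3,4d/\log d\}$, so that theorem follows in full. The achievability theorem of~\cite{Wei21} is Theorem~\ref{thm:upper} with the larger value $\delta=\exp(-Cn^{1/3})$. Wein suggested that $\exp(-Cn)$ should be attainable.
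\end{remark}

\subsection{Proof Techniques}

To prove impossibility, we give each vertex $L$ copies, where $L$ depends only on $\eps$, and draw one random \emph{host graph} on all $Ln$ copies. The input is obtained by choosing one copy of each vertex, so every output is an independent set of the host. A union bound lets us assign to each large independent set of the host a \emph{container}. The container has at most $L\Phi/4$ vertices, at least $\Phi$ of which belong to the set, and nearby sets have the \emph{same} container.

Now swap a random vertex of the input for a random copy $v$. The vertex $v$ is independent of the old input, so it lies in the container of the old output with probability at most $\Phi/(4n)$. But $v$ is a uniform vertex of the new input, so it lies in the container of the new output with probability about $\Phi/n$ or more. Thus the container changes with constant probability, and when it does the output moves by $\Omega(n)$ vertices. On the other hand, the swap changes a degree-$D$ polynomial by only $O(\gamma D)$ in expected squared norm. Hence $\gamma D=\Omega(n)$.

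For comparison, the proof in~\cite{Wei21} uses a path of $\Theta(n^2)$ graphs and three first moment estimates: for the independence number, for a forbidden structure along the path, and for the overlap with a fixed set. It also needs an influence bound, an inductive entropy inequality showing that the path may avoid every large jump, and a derandomization step. We keep one first moment estimate, now for a single graph, and the influence bound. Since we take only one step, there is no probability of surviving a path to control, which is the task of the entropy inequality in~\cite{Wei21} and of the correlation inequality in~\cite{HS25}.

Several ingredients have earlier sources. The mechanism of Lemma~\ref{lem:chain} is Wein's: a new vertex costs $\log d$ in entropy, while avoiding more than $\Phi$ old vertices costs more than $\log d$ in log-probability. Lemma~\ref{lem:stable} is a standard influence computation~\cite{OD14}, and its use with Definition~\ref{def:V} follows~\cite{GJW20}. Our swap is modeled on the replace-one and supersample arguments of learning theory~\cite{BE02,SZ20}. A single small perturbation has also been used to prove hardness of finding isolated perceptron solutions~\cite{GHLS26} and of sampling in a shattered phase~\cite{ZSSJ26}. To our knowledge, the host graph and the comparison of containers are new in this setting.

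For achievability, Wein simulates the local algorithm of~\cite{RV17} and invokes a concentration theorem for local functions. We instead write a greedy algorithm with boundedly many rounds (cf.~\cite{LW07}) directly as a polynomial. Replacing a local rule by a polynomial that is exact on small neighborhoods is the idea of~\cite{GJW20,Wei21}. Analyzing the rounds through maximality alone was done for induced matchings in~\cite{DKMMW26}.

\subsection{Extensions and Future Directions}

A smoothed version of the same swap bounds the success probability itself. The following result is proved in Section~\ref{sec:strong} and is not needed for the main theorems.

\begin{theorem}\label{thm:strong}
Take $\eps,d,n^*,\eta,k$ as in Theorem~\ref{thm:lower}. There is a constant $C=C(\eps,d)$ such that, for $n\ge n^*$ and $\gamma,D\ge1$, every random degree-$D$ polynomial with $\EE\|f(Y,\omega)\|^2\le\gamma k$ satisfies
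\[
\Pr\big[\,|V_f^\eta(Y,\omega)|\ge k\,\big]\le C\gamma D/n .
\]
\end{theorem}

\noindent This gives the conclusion of Huang and Sellke~\cite{HS25}, with an explicit rate, for the rounding of Definition~\ref{def:V}. (They work with a randomized rounding.) We have not optimized $d^*$, which in our proof is doubly exponential in $1/\eps^2$. We also do not treat the variant for $G(n,1/2)$ that Wein states as an extension, and it would be interesting to reach degree $\log^2n$ there without a path.

\subsection*{Notation}

We write $p=d/n$, so that $p\Phi=\log d$. Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $\symd$ is symmetric difference. Asymptotic notation refers to $n\to\infty$, with constants that may depend on $\eps,d,\eta$. We use the bound $\binom Nt\le(eN/t)^t$. In Section~\ref{sec:upper} we also use the Chernoff bound: a binomial variable with mean at most $\mu$ exceeds $2\mu$ with probability at most $e^{-\mu/3}$.

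\section{Proof of Impossibility}\label{sec:lower}

Fix $\eps>0$, put $k=(1+\eps)\Phi$, and set
\[
K=\left\lceil\frac{8(2+\eps)}{\eps^2}\right\rceil,\qquad
L=\lceil 4+4\eps+2K\eps\rceil,\qquad
d^*=\exp(4^KeL),\qquad
\eta=\frac{\eps\log d}{64\,d}.
\]
Let $d\ge d^*$, and let $n$ be large enough that $p<1$, $\eps\Phi\ge32$ and $d^{-\Phi}\le1/8$.

\subsection{Host Graph}

The \emph{host} $G$ is the random graph on $\cV=[n]\times[L]$ with edge probability $p$. Each $x\in[L]^n$ selects the $n$ vertices $T_x=\{(j,x_j):j\in[n]\}$. Let $Y^x$ be the subgraph of $G$ induced on $T_x$, viewed as a graph on $[n]$ through the first coordinate.

Sample independently the host $G$, the seed $\omega$, a uniform $x\in[L]^n$, and a uniform vertex $v=(i,\ell)\in\cV$. Let $x'$ be $x$ with its $i$th entry replaced by $\ell$. Both $Y^x$ and $Y^{x'}$ have law $G(n,p)$ and are independent of $\omega$. The swap has two properties:
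\begin{enumerate}
\item[(a)] given $(G,\omega,x)$, the vertex $v$ is uniform on $\cV$;
\item[(b)] given $(G,\omega,x')$, the vertex $v$ is uniform on $T_{x'}$.
\end{enumerate}
Property (a) holds by construction. For (b), note that $x'$ is uniform on $[L]^n$ whatever the value of $i$. So $i$ is independent of $(G,\omega,x')$, and $v=(i,x'_i)$.

\subsection{Forbidden Structures}

Put $a=\lceil(1+\eps/2)\Phi\rceil$, $b=\lceil\eps\Phi/4\rceil$ and $M=a+Kb$. Since $a\le(1+\eps)\Phi$ and $b\le\eps\Phi/2$, we have $\Phi\le M\le L\Phi/4$.

An \emph{extension} of a set $W\subseteq\cV$ is a set $W\cup U$, where $U$ consists of $b$ vertices outside $W$, and $G$ has no edge between $U$ and some $a$-element subset $Q$ of $W$. Call $G$ \emph{good} if no set of size $a$ can be extended $K$ times in succession.

\begin{lemma}\label{lem:chain}
The host is good with probability at least $1-d^{-\Phi}$.
\end{lemma}

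\begin{proof}
A sequence of extensions $W_0\subset\dots\subset W_K$ with $|W_0|=a$ is described by the $M$-element set $W_K$ and its $2K$ subsets $U_1,Q_1,\dots,U_K,Q_K$. The number of descriptions is at most
\[
\binom{Ln}{M}4^{KM}\le\left(\frac{4^KeLn}{\Phi}\right)^M=\left(\frac{4^KeL\,d}{\log d}\right)^M\le d^M .
\]
The $ab$ pairs between $U_j$ and $Q_j$ lie inside $W_j$ but not inside $W_{j-1}$. So each description requires $Kab$ distinct non-edges, which has probability at most $e^{-pKab}\le d^{-(1+\eps/2)Kb}$. By a union bound, $G$ fails to be good with probability at most $d^{\,a-\eps Kb/2}$. Finally, $a\le(1+\eps)\Phi$ and $\eps Kb/2\ge\eps^2K\Phi/8\ge(2+\eps)\Phi$.
\end{proof}

\noindent Call an independent set of $G$ \emph{large} if it has at least $k$ vertices.

\begin{proposition}\label{prop:container}
If $G$ is good, then every large independent set $S$ can be assigned a \emph{container} $W(S)\subseteq\cV$ so that
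\begin{enumerate}
\item[(i)] $|W(S)|\le L\Phi/4$,
\item[(ii)] $|S\cap W(S)|\ge(1+\eps/2)\Phi$, and
\item[(iii)] $W(S)=W(S')$ whenever $S,S'$ are large independent sets with $|S\symd S'|\le\eps\Phi/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call $W$ a \emph{candidate} for $S$ if $W$ has no extension, $|W|\le M$, and $|S\cap W|\ge a$. A candidate exists: start from $a$ vertices of $S$ and extend for as long as possible, which is fewer than $K$ times. Fix an ordering of the subsets of $\cV$, and let $W(S)$ be the first candidate for $S$. This gives (i) and (ii).

For (iii), let $W$ be any candidate for $S$. There are no edges between $S\setminus W$ and $S\cap W$, and $W$ has no extension. So $|S\setminus W|\le b-1<\eps\Phi/4$, and
\[
|S'\cap W|\ge|S|-|S\setminus W|-|S\symd S'|>(1+\eps/2)\Phi .
\]
Thus $W$ is a candidate for $S'$. By symmetry, $S$ and $S'$ have the same candidates, and hence the same first one.
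\end{proof}

\subsection{Stability of Low-Degree Polynomials}

Let $f$ be a random degree-$D$ polynomial with $\EE\|f(Y,\omega)\|^2\le\gamma k$, and put $\Delta=f(Y^{x'},\omega)-f(Y^x,\omega)$.

\begin{lemma}\label{lem:stable}
We have $\EE\|\Delta\|^2\le4D\gamma k/n$.
\end{lemma}

\begin{proof}
Fix $\omega$. The functions $\chi_H(Y)=\prod_{e\in H}(Y_e-p)/\sqrt{p(1-p)}$, indexed by edge sets $H$, are orthonormal under $G(n,p)$. On $\{0,1\}^m$ we can write $f=\sum_{|H|\le D}c_H\chi_H$ with $c_H\in\RR^n$, and then $\EE_Y\|f\|^2=\sum_H\|c_H\|^2$.

Condition also on $x$ and $v=(i,\ell)$. If $\ell=x_i$, then $\Delta=0$. Otherwise $Y^{x'}$ is $Y^x$ with all pairs containing $i$ resampled. In that case $\EE[\chi_H(Y^x)\chi_{H'}(Y^{x'})]$ equals $1$ if $H=H'$ and $H$ does not touch $i$, and equals $0$ otherwise. So the conditional mean of $\|\Delta\|^2$ is $2\sum_{H\text{ touches }i}\|c_H\|^2$. Each $H$ touches at most $2D$ of the $n$ vertices, so averaging over $x$ and $v$ gives at most $(4D/n)\sum_H\|c_H\|^2$. Now average over $\omega$.
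\end{proof}

\subsection{Putting it Together}

Let $S_x=\{(j,x_j):j\in V_f^\eta(Y^x,\omega)\}$ be the output, viewed as an independent set of the host. Say that $x$ \emph{succeeds} if $S_x$ is large.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $f$ $(k,\delta,\gamma,\eta)$-optimizes, with $\delta\le\log d/(4d)\le1/8$. Let $W_x=W(S_x)$ if $G$ is good and $x$ succeeds, and let $W_x=\emptyset$ otherwise. This set is a function of $(G,\omega,x)$. Define $W_{x'}$ in the same way. Properties (a) and (i) give
\[
\Pr[v\in W_x]\le\frac{L\Phi/4}{Ln}=\frac{\Phi}{4n}.
\]
Since $S_{x'}\subseteq T_{x'}$, properties (b) and (ii) and Lemma~\ref{lem:chain} give
\[
\Pr[v\in W_{x'}]\ge(1-\delta-d^{-\Phi})\frac{\Phi}{n}\ge\frac{3\Phi}{4n}.
\]
Hence the event $v\in W_{x'}\setminus W_x$ has probability at least $\Phi/(2n)=\log d/(2d)$.

On this event, $G$ is good and $x'$ succeeds. Suppose that $x$ also succeeds. The two containers differ, so $|S_x\symd S_{x'}|>\eps\Phi/4$ by (iii). At most two vertices of $S_x\symd S_{x'}$ have first coordinate $i$. Each of the others corresponds to an index $j$ that lies in exactly one of the two outputs. In that run $f_j\ge1$, and in the other run either $j$ is an error or $f_j\le1/2$. So $j$ is an error in one of the runs, or $|\Delta_j|\ge1/2$. Therefore
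\[
\frac{\eps\Phi}{4}<2+2\eta n+4\|\Delta\|^2\le\frac{\eps\Phi}{8}+4\|\Delta\|^2 ,
\]
that is, $\|\Delta\|^2>\eps\Phi/32$. By Markov's inequality and Lemma~\ref{lem:stable},
\[
\frac{\log d}{2d}\le\Pr[x\text{ fails}]+\Pr\left[\|\Delta\|^2>\frac{\eps\Phi}{32}\right]\le\delta+\frac{128(1+\eps)}{\eps}\cdot\frac{\gamma D}{n}.
\]
Take $C_1=\eps\log d/(1024(1+\eps)d)$. If $D\le C_1n/\gamma$, the right side is at most $3\log d/(8d)$, a contradiction.
\end{proof}

\subsection{Small Success Probability}\label{sec:strong}

For Theorem~\ref{thm:strong}, we replace the indicator of $v\in W_x$ by a Lipschitz function of the values of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $z_x\in[0,1]^{\cV}$ vanish outside $T_x$, and let its entry at $(j,x_j)$ be $2f_j(Y^x,\omega)-1$, clipped to $[0,1]$. Then $\|z_{x'}-z_x\|^2\le4\|\Delta\|^2+2$. Put $r=\sqrt{\eps\Phi}/4$. For $z\in\RR^{\cV}$ and $u\in\cV$, define
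\[
h(z)=\max_S\,(r-\|z-\One_S\|)_+,\qquad h_u(z)=\max_{S:\,u\in W(S)}(r-\|z-\One_S\|)_+ ,
\]
where $S$ ranges over large independent sets of $G$. An empty maximum is $0$, and both functions are set to $0$ if $G$ is not good. Each $h_u$ is $1$-Lipschitz.

Suppose $h(z_x)>0$. Any two sets $S$ with $\|z_x-\One_S\|<r$ differ in fewer than $4r^2=\eps\Phi/4$ vertices. By (iii) they all share a container $W$, so $h_u(z_x)=h(z_x)\One_{u\in W}$ for every $u$. Such an $S$ has fewer than $r^2$ vertices outside $T_x$, so $|W\cap T_x|\ge\Phi$ by (ii). The same holds for $x'$. With $\mu=\EE\,h(z_x)^2=\EE\,h(z_{x'})^2$, properties (a), (b) and (i) now give
\[
\EE\,h_v(z_x)^2\le\frac{\mu\Phi}{4n},\qquad \EE\,h_v(z_{x'})^2\ge\frac{\mu\Phi}{n}.
\]
By the triangle inequality in $L^2$ and Lemma~\ref{lem:stable},
\[
\frac{\mu\Phi}{4n}\le\EE\big(h_v(z_{x'})-h_v(z_x)\big)^2\le\EE\|z_{x'}-z_x\|^2\le\frac{16D\gamma k}{n}+2 .
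\]
So $\mu=O(\gamma D)$. If $G$ is good and $x$ succeeds, then $z_x$ and $\One_{S_x}$ differ only at errors. Hence $\|z_x-\One_{S_x}\|^2\le\eta n=r^2/4$ and $h(z_x)\ge r/2$. It follows that $\Pr[x\text{ succeeds}]\le d^{-\Phi}+4\mu/r^2=O(\gamma D/n)$.
\end{proof}

\section{Proof of Achievability}\label{sec:upper}

Fix $0<\eps<1$ and $\eta>0$, and put $\theta=(1-\eps/2)\log d/d$. Choose $d^*(\eps)\ge3$ so that all $d\ge d^*$ satisfy
\begin{equation}\label{eq:theta}
\theta\log(e/\theta)<(1-\theta)\,d^{-1+\eps/2}.
\end{equation}
This is possible because the left side is of order $\log^2d/d$. Set $\alpha=\min\{\eta/2,\ \eps\log d/(4d)\}$ and $R=\lceil2d/\alpha\rceil$. Partition $[n]$ into blocks numbered $1,\dots,R$, each of size at most $\lceil n/R\rceil$. Write $u\prec v$ if $u$ is in an earlier block than $v$.

\begin{lemma}\label{lem:typical}
There is a positive integer $s=s(\eps,d,\eta)$ such that, with probability $1-\exp(-\Omega(n))$, the graph $Y\sim G(n,p)$ has the following properties.
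\begin{enumerate}
\item[(i)] Every dominating set has more than $\theta n$ vertices.
\item[(ii)] The set $X$ of vertices with a neighbor in their own block has size at most $\alpha n$.
\item[(iii)] The set $Z$ of vertices within distance $R$ of a vertex of degree more than $s$ has size at most $\alpha n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Supersets of dominating sets are dominating, so for (i) it suffices to consider size $t=\lfloor\theta n\rfloor$. The expected number of dominating sets of this size is
\[
\binom nt\big(1-(1-p)^t\big)^{n-t}\le\exp\Big(n\big[\theta\log(e/\theta)-(1-\theta)d^{-1+\eps/2}+o(1)\big]\Big),
\]
which is $\exp(-\Omega(n))$ by~\eqref{eq:theta}.

For (ii), the number of edges inside blocks is binomial with mean at most $dn/(2R)\le\alpha n/4$. By the Chernoff bound it is at most $\alpha n/2$ with the required probability.

For (iii), we claim that for each $\beta'\in(0,1)$ there is $\beta\in(0,\beta'/2]$ such that, with probability at least $1-e^{-n}$, every set $U$ of at most $\beta n$ vertices has at most $\beta'n$ vertices within distance $1$. Indeed, the vertices outside $U$ have a neighbor in $U$ independently, each with probability at most $\beta d$. Take a union bound over $U$ and over sets of $\lceil\beta'n/2\rceil$ such vertices. The failure probability is at most $4^n(\beta d)^{\beta'n/2}$, which is at most $e^{-n}$ for small $\beta$.

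Applying the claim $R$ times, starting from $\beta'=\alpha$, gives $\beta_0>0$ such that every set of at most $\beta_0n$ vertices has at most $\alpha n$ vertices within distance $R$. By the Chernoff bound we may assume that $Y$ has at most $dn$ edges. Then at most $2dn/s$ vertices have degree more than $s$, and $s=\lceil2d/\beta_0\rceil$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $P(t)=\prod_{j=1}^s(1-t/j)$, so that $P(0)=1$ and $P(1)=\dots=P(s)=0$. Working block by block, define a greedy rule $g$ and a polynomial $f$ by
\[
g_v=\One\Big[\sum_{u\prec v}Y_{uv}g_u=0\Big],\qquad f_v=P\Big(\sum_{u\prec v}Y_{uv}f_u\Big).
\]
Each block raises the degree from $D'$ to at most $s(D'+1)$, so the degree of $f$ is bounded in terms of $R$ and $s$.

Suppose that $Y$ has the properties in Lemma~\ref{lem:typical}. The set $I=\{v:g_v=1\}$ is dominating, so $|I|>\theta n$. Also, no edge joins vertices of $I$ in different blocks. By induction on $j$, we have $f_v=g_v$ whenever $v$ is in block $j$ and all vertices within distance $j-1$ of $v$ have degree at most $s$. Indeed, the earlier neighbors of $v$ then satisfy the inductive hypothesis, so the two sums above are the same integer in $\{0,\dots,s\}$.

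Consequently, if $v\notin X\cup Z$, then $f$ agrees with $g$ at $v$ and at all its neighbors, and these neighbors lie outside the block of $v$. Such a $v$ is not an error, and it belongs to $\tilde A$ if it belongs to $I$. There are therefore at most $2\alpha n\le\eta n$ errors, and
\[
|V_f^\eta(Y)|\ge\theta n-2\alpha n\ge(1-\eps)\Phi .
\]

It remains to check the normalization. We show by induction on the block that, for every integer $q\ge1$, we have $\EE|f_v|^q=O_q(1)$ uniformly in $v$. In the first block $f_v=1$. For a later $v$, let $N=\{u\prec v:Y_{uv}=1\}$. This set is independent of $(f_u)_{u\prec v}$, since those polynomials involve no pair containing $v$. Minkowski's inequality, applied conditionally on $N$, gives
\[
\EE\Big|\sum_{u\in N}f_u\Big|^{qs}\le\EE\big[|N|^{qs}\big]\cdot\max_{u\prec v}\EE|f_u|^{qs}=O_q(1),
\]
because $|N|$ is binomial with mean at most $d$. Since $|P(t)|\le(1+|t|)^s$, the induction is complete. Taking $q=2$ gives $\EE\|f(Y)\|^2=O(n)$, which is at most $\gamma(1-\eps)\Phi$ for a suitable constant $\gamma\ge1$.
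\end{proof}

\end{document}
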